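\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Line}{\mathbb{P}^1}
\newcommand{\abs}[1]{\lvert#1\rvert}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Aut}{Aut}

\title[The Kreso--Zieve theorem on maps between curves]{A short proof of the Kreso--Zieve theorem on factorizations of maps between curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kreso and Zieve proved that a cover of curves determines the degrees and automorphism groups of its indecomposable factors when its monodromy group has a transitive quasi-Hamiltonian subgroup, and also the monodromy groups of the factors when that subgroup is Dedekind. We give a direct proof, with no induction, in which the factors of two decompositions are paired by an explicit rule and all three invariants of each pair are read from a single set of cosets. For degrees and automorphism groups the proof works under a weaker hypothesis. We also show by an example that the Dedekind hypothesis cannot be weakened to the quasi-Hamiltonian one, which answers a question of Kreso and Zieve.
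\end{abstract}

\maketitle

%################################################################################

\section{Introduction}

By a \emph{cover} over a field $K$ we mean a nonconstant separable $K$-morphism $\phi\colon C\to D$ of nonsingular, projective, geometrically irreducible curves over $K$. A cover of degree at least $2$ is \emph{indecomposable} if it is not a composite of two covers of smaller degree, and a \emph{complete decomposition} of $\phi$ expresses it as a composite of indecomposable covers. The \emph{monodromy group} $\Mon(\phi)$ is the Galois group of a Galois closure $\Omega$ of $K(C)/K(D)$, acting on the $K(D)$-embeddings of $K(C)$ in $\Omega$. We write $\Aut(\phi)$ for the group of $K$-automorphisms $\mu$ of $C$ with $\phi\circ\mu=\phi$.

Two subgroups $U,V$ of a group \emph{permute} if $UV=VU$, or equivalently if $UV$ is a group. A group is \emph{quasi-Hamiltonian} if any two of its subgroups permute, and \emph{Dedekind} if all its subgroups are normal. Thus abelian implies Dedekind, which implies quasi-Hamiltonian. Our purpose is to give a short proof of the following result \cite[Thm.~1.1]{KZ}.

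\begin{theorem}[Kreso--Zieve]\label{main}
Suppose that $\phi_n\circ\dots\circ\phi_1$ and $\psi_m\circ\dots\circ\psi_1$ are complete decompositions of the same cover $\phi$ over a field $K$, and that $A$ is a transitive quasi-Hamiltonian subgroup of $\Mon(\phi)$. Then $m=n$, and some permutation $\pi$ of $\{1,\dots,n\}$ has the following properties for every $i$:
\begin{enumerate}
\item $\deg\phi_i=\deg\psi_{\pi(i)}$ and $\Aut(\phi_i)\cong\Aut(\psi_{\pi(i)})$;
\item if $A$ is Dedekind, then $\Mon(\phi_i)\cong\Mon(\psi_{\pi(i)})$ as permutation groups.
\end{enumerate}
\end{theorem}

For complex polynomials, the assertion on degrees is due to Ritt \cite{Ritt}, the one on automorphism groups to Beardon and Ng \cite{BN}, and the one on monodromy groups to Zieve and M\"uller \cite{ZM}, building on \cite{Muller}. In group-theoretic form, the assertion on degrees was proved by M\"uller \cite{Muller} for abelian $A$ and by Kuperberg and Zieve \cite{KuZ} for quasi-Hamiltonian $A$, while (2) was proved by Muzychuk and Pakovich \cite[\S2.2]{MP}.

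The proofs in \cite{KZ,KuZ,MP} begin with an induction which reduces the problem to decompositions of length two. For monodromy groups, \cite{KZ,MP} then compare normal cores. For automorphism groups, \cite{KZ} makes this comparison under the quasi-Hamiltonian hypothesis and gives a further argument for the case in which it fails. We need none of these steps. We use the pairing from Zassenhaus's proof of the Jordan--H\"older theorem to realize $\Mon(\phi_i)$ and $\Mon(\psi_{\pi(i)})$ on one set $\Delta$, which also carries an action of $H:=\Gal(\Omega/K(C))$. Both degrees are then $\abs{\Delta}$. The main observation is that both automorphism groups are cyclic of order equal to the number of fixed points of $H$ on $\Delta$. If $A$ is Dedekind, the two monodromy groups turn out to be the same subgroup of $\Sym(\Delta)$.

Our proof of (1) uses $A$ only once, to show that the groups containing $H$ permute. It therefore gives the following statement at no extra cost.

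\begin{theorem}\label{general}
The equality $m=n$ and conclusion \emph{(1)} of Theorem~\ref{main} remain true if, in place of the existence of $A$, one assumes only that any two subgroups of $\Mon(\phi)$ containing $H$ permute.
\end{theorem}

One might hope to shorten the proof further by establishing (2) for all quasi-Hamiltonian $A$, since (1) would follow. Whether this is possible was left open in \cite[Rem.~5.9]{KZ}. It is not.

\begin{theorem}\label{sharp}
There is a cover $\phi$ of degree $32$ over $\C$, with a transitive quasi-Hamiltonian subgroup in $\Mon(\phi)$, which has complete decompositions $\phi_2\circ\phi_1$ and $\psi_2\circ\psi_1$ such that the monodromy groups of $\phi_1,\phi_2$ have orders $2$ and $11520$, while those of $\psi_1,\psi_2$ have orders $5760$ and $2$.
\end{theorem}

Section~\ref{secgroups} recalls how to pass from covers to groups, and Section~\ref{secproof} proves Theorems~\ref{main} and~\ref{general}. The example for Theorem~\ref{sharp} occupies Section~\ref{secexample} and plays no part in those proofs.

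%################################################################################

\section{From covers to chains of groups}\label{secgroups}

This section fixes notation and collects standard facts. Put $G:=\Gal(\Omega/K(D))$ and $H:=\Gal(\Omega/K(C))$, and call a subgroup of $G$ \emph{intermediate} if it contains $H$. Groups act on left cosets by left multiplication. So $\Mon(\phi)$ is $G$ acting on $G/H$, and a subgroup $A$ is transitive exactly when $G=AH$.

By the equivalence between curves and function fields \cite[Tag~0BY1]{Stacks}, the curves through which $\phi$ factors correspond to the fields between $K(D)$ and $K(C)$, and hence to the intermediate groups. Given a factorization of $\phi$ into covers $\phi_i\colon C_{i-1}\to C_i$, put $U_i:=\Gal(\Omega/K(C_i))$. The factorization is a complete decomposition exactly when
\[
H=U_0<U_1<\dots<U_n=G
\]
is a \emph{maximal chain}, meaning that each group is a maximal subgroup of the next. Galois theory identifies the $K(C_i)$-embeddings of $K(C_{i-1})$ in $\Omega$ with the points of $U_i/U_{i-1}$, and gives
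\begin{equation}\label{dict}
\begin{aligned}
\deg\phi_i&=\abs{U_i/U_{i-1}},\\
\Aut(\phi_i)&\cong N_{U_i}(U_{i-1})/U_{i-1},\\
\Mon(\phi_i)&\cong\text{the image of $U_i$ in $\Sym(U_i/U_{i-1})$}.
\end{aligned}
\end{equation}

We also use Dedekind's modular law: subgroups $S,X,Y$ with $X\le Y$ satisfy $Y\cap SX=(Y\cap S)X$. It holds because, for $s\in S$ and $x\in X$, we have $sx\in Y$ if and only if $s\in Y$.

\begin{lemma}\label{permute}
If $G=AH$, then every intermediate group $U$ satisfies $U=(U\cap A)H=H(U\cap A)$. If moreover $A$ is quasi-Hamiltonian, then any two intermediate groups $U,V$ permute.
\end{lemma}

\begin{proof}
The modular law gives $U=(U\cap A)H$, and taking inverses gives $U=H(U\cap A)$. If $A$ is quasi-Hamiltonian, then
\[
UV=H(U\cap A)(V\cap A)H=H(V\cap A)(U\cap A)H=VU.\qedhere
\]
\end{proof}

\begin{remark}
This translation goes back to Ritt \cite{Ritt}, and versions of Lemma~\ref{permute} are used in each of \cite{KZ,KuZ,MP}.
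\end{remark}

%################################################################################

\section{The three invariants}\label{secproof}

Here we prove Theorems~\ref{main} and~\ref{general} together. In view of Lemma~\ref{permute}, we assume throughout the section that \emph{any two intermediate groups permute}. Let
\[
H=U_0<\dots<U_n=G\qquad\text{and}\qquad H=V_0<\dots<V_m=G
\]
be the maximal chains belonging to the two complete decompositions. For $1\le i\le n$ and $1\le j\le m$, call the pair $(i,j)$ \emph{matched} if
\[
U_i\cap V_j\not\subseteq U_{i-1}V_{j-1}.
\]
Since $U_{i-1}$ and $V_{j-1}$ permute, this condition is symmetric in the two chains.

\begin{lemma}\label{match}
The matched pairs form the graph of a bijection $\pi$ from $\{1,\dots,n\}$ to $\{1,\dots,m\}$. If $(i,j)$ is matched, then the group $Z:=U_{i-1}V_{j-1}$ satisfies
\[
U_i\cap Z=U_{i-1},\qquad V_j\cap Z=V_{j-1},\qquad U_iZ=V_jZ.
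\]
\end{lemma}

\begin{proof}
Fix $i$. The groups
\[
X_j:=U_i\cap V_jU_{i-1}=(U_i\cap V_j)U_{i-1}\qquad(0\le j\le m)
\]
increase from $X_0=U_{i-1}$ to $X_m=U_i$. As $U_{i-1}$ is maximal in $U_i$, there is exactly one $j$ with $X_j\not\subseteq X_{j-1}$. Using the second expression for $X_j$ and the first for $X_{j-1}$, we see that $X_j\not\subseteq X_{j-1}$ if and only if $(i,j)$ is matched. So each $i$ is matched with exactly one $j$, and by symmetry each $j$ is matched with exactly one $i$.

For a matched pair we have $X_{j-1}=U_{i-1}$ and $X_j=U_i$. These equalities give $U_i\cap Z=U_{i-1}$ and $U_iZ=(U_i\cap V_j)Z$. By symmetry, $V_j\cap Z=V_{j-1}$ and $V_jZ=(U_i\cap V_j)Z$.
\end{proof}

The next lemma shows that the automorphism group of a factor can be found from the action of $H$ alone.

\begin{lemma}\label{fixed}
Let $U<W$ be intermediate groups with $U$ maximal in $W$. Then $N_W(U)/U$ is cyclic, and its elements are precisely the fixed points of $H$ on $W/U$.
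\end{lemma}

\begin{proof}
By maximality, $N_W(U)/U$ has no proper nontrivial subgroup, so it is cyclic. For $w\in W$, the coset $wU$ is fixed by $H$ if and only if $H$ lies in $U':=wUw^{-1}$. This certainly holds when $U'=U$. Suppose it holds and $U'\ne U$. Then $U'$ is intermediate, so $U'U$ is a group properly containing $U$, and therefore equals $W$. But $w\in wUw^{-1}U$ forces $w\in U$, contrary to $U'\ne U$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}]
Lemma~\ref{match} gives $m=n$ and the permutation $\pi$. Fix $i$, let $j:=\pi(i)$, and put
\[
Z:=U_{i-1}V_{j-1},\qquad Y:=U_iZ=V_jZ,\qquad \Delta:=Y/Z.
\]
Both $U_i$ and $V_j$ act transitively on $\Delta$, and by Lemma~\ref{match} their stabilizers of the point $Z$ are $U_{i-1}$ and $V_{j-1}$. Hence $\Delta$ is isomorphic to $U_i/U_{i-1}$ as a $U_i$-set, and to $V_j/V_{j-1}$ as a $V_j$-set. Both isomorphisms respect the action of $H$, because $H\le U_i\cap V_j$. By \eqref{dict} and Lemma~\ref{fixed}, the covers $\phi_i$ and $\psi_j$ both have degree $\abs{\Delta}$, and both have a cyclic automorphism group whose order is the number of fixed points of $H$ on $\Delta$. This proves (1) and Theorem~\ref{general}.

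Now let $A$ be Dedekind. Then $Z\cap A$ is normal in $A$, so it fixes $aZ$ for every $a\in A$. Since $G=AZ$, it acts trivially on $G/Z$, and in particular on $\Delta$. Lemma~\ref{permute} gives $Z=H(Z\cap A)$, whence
\[
U_i(Z\cap A)=Y=V_j(Z\cap A).
\]
Thus $U_i$ and $V_j$ have the same image in $\Sym(\Delta)$, which by \eqref{dict} proves (2).
\end{proof}

\begin{remark}
The groups $X_j$ are those of Zassenhaus's proof of the refinement theorem \cite{Zassenhaus}, with permutability in place of normality. For lattice-theoretic treatments of the Jordan--H\"older permutation, see \cite{GN,CS}. The fact that $Z\cap A$ acts trivially on $G/Z$ is also how the Dedekind hypothesis enters in \cite[\S2.2]{MP} and \cite[Prop.~5.7]{KZ}. The last two sentences of the proof of Lemma~\ref{fixed} are Ore's argument that a maximal subgroup of a quasi-Hamiltonian group is normal, as reproduced in \cite[Rem.~6.8]{KZ}. What appears to be new is to apply that argument to just those conjugates which contain $H$. This makes $\Aut(\phi_i)$ an invariant of an $H$-set, so that the classical pairing preserves it.
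\end{remark}

\begin{remark}
The part of Theorem~\ref{general} concerning degrees is known; see \cite[Rem.~4.3]{KZ}. The part concerning automorphism groups goes in the direction suggested in \cite[Rem.~6.7]{KZ}, although our hypothesis is a condition on the pair $(G,H)$ and not on the isomorphism type of a transitive subgroup.
\end{remark}

%################################################################################

\section{The Dedekind hypothesis}\label{secexample}

We finish by constructing the cover in Theorem~\ref{sharp}. Let $T$ be the group of even-size subsets of $\{1,\dots,6\}$ under symmetric difference, with each subset identified with its complement. We write $T$ multiplicatively. It has order $16$, and its nonidentity elements are the classes $[ij]$ of the fifteen pairs $\{i,j\}$. Let $G:=T\rtimes S_6$, and let $H$ be the alternating subgroup of $S_6$. The group $G$ acts faithfully on $T$ by affine maps, and $S_6$ is the stabilizer of the identity.

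\begin{lemma}\label{example}
The subgroup $A$ of $G$ generated by
\[
a:=[15]\cdot(1\,2\,3\,4),\qquad w:=[13],\qquad s:=(5\,6)
\]
is quasi-Hamiltonian, and $G=AH$.
\end{lemma}

\begin{proof}
The involution $z:=[56]$ commutes with $a$, $w$ and $s$, and
\begin{align*}
a^4&=[15][25][35][45]=z, & awa^{-1}&=[24]=zw,\\
sas^{-1}&=[16]\cdot(1\,2\,3\,4)=za, & sws^{-1}&=w.
\end{align*}
Hence $A/\langle z\rangle$ is abelian. Also $B:=\langle a^2,w,s\rangle$ is an abelian group of exponent $4$ which contains $z$, and $A=B\cup aB$. For $b\in B$ we have $(ab)^2\in a^2b^2\langle z\rangle$, so that $(ab)^4=a^4b^4=z$. A subgroup of $A$ which does not lie in $B$ therefore contains $z$, and so is normal in $A$. Since any two subgroups of $B$ permute, $A$ is quasi-Hamiltonian.

The group $A$ contains the translations $E:=\langle z,w\rangle=\{1,[56],[13],[24]\}$. The elements $1,a,a^2,a^3$ send the identity of $T$ to $1,[15],[12],[46]$, which represent the four cosets of $E$ in $T$. So $A$ is transitive on $T$, and $G=AS_6=A\langle s\rangle H=AH$.
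\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
By Riemann's existence theorem, every finite group is a Galois group over $\C(t)$; see \cite{Volklein}. Choose a Galois extension $\Omega/\C(t)$ with group $G$, and let $\phi\colon C\to\Line$ be the cover with $\C(C)=\Omega^H$. It has degree $[G:H]=32$. The action of $G$ on $G/S_6$ is faithful, and hence so is its action on $G/H$. Thus $\Mon(\phi)=G$, and Lemma~\ref{example} supplies a transitive quasi-Hamiltonian subgroup.

As $H$ is transitive on the fifteen pairs, both $G$ and $TH$ are doubly transitive on $T$, so their point stabilizers $S_6$ and $H$ are maximal subgroups. Since also $[S_6:H]=[G:TH]=2$, the chains
\[
H<S_6<G\qquad\text{and}\qquad H<TH<G
\]
are maximal. Let $\phi_2\circ\phi_1$ and $\psi_2\circ\psi_1$ be the corresponding complete decompositions. By \eqref{dict}, the groups $\Mon(\phi_1)$ and $\Mon(\psi_2)$ have order $2$, while $\Mon(\phi_2)\cong G$ has order $16\cdot720=11520$ and $\Mon(\psi_1)\cong TH$ has order $16\cdot360=5760$.
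\end{proof}

%################################################################################

\end{document}
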